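# Sharp Inverse Bounds for Mixtures of Convolutional Measures on Low-dimensional Affine Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite mixtures whose components are low-dimensional measures convolved with Gaussian noise of component-specific variance. For polytope-supported components with a known mixing law, Chakraborty and Nguyen proved an inverse bound and posterior contraction at rate $\sqrt{\log n/n}$ under a total exposure condition. We show that for every symmetric Dirichlet law with non-integer parameter, and for a generic law, no geometric condition is needed: the inverse bound holds if and only if no component, and no end-member within a component, is repeated. This statement is false for some laws, and we give a local condition that suffices for all of them. The posterior contracts at the optimal rate $n^{-1/2}$. We then let the latent measures be unknown and nonparametric. The affine spaces and noise variances remain estimable at rate $n^{-1/2}$ exactly when no two components of equal variance have nested affine spaces. We also characterize when a mixture weight is estimable at that rate.

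## 1 Introduction

Heterogeneous data often lie near a union of low-dimensional affine spaces, one for each subpopulation. Chakraborty and Nguyen (2026), henceforth CN, model such data by

$$P=\sum_{k=1}^K\pi_k\,G_k\star\phi_{s_k},\tag{1}$$

where $G_k$ is a low-dimensional probability measure on $\mathbb R^D$ and $\phi_s$ is the $N(0,sI_D)$ density. Their Theorem 1, which also covers other noise kernels, gives identifiability when the $G_k$ are absolutely continuous on distinct affine spaces.

To obtain rates, they take $G_k$ to be the law of a random convex combination of $d$ end-members, with a known law for the coefficients. They prove a linear inverse bound (Theorem 2) and posterior contraction at rate $\sqrt{\log n/n}$ (Theorem 3). Both results assume *total exposure*: the $Kd$ end-members are distinct vertices of their common convex hull.

The first part of this paper asks whether total exposure is needed. It fails on an open set of parameters as soon as $K\ge2$ and $Kd\ge D+2$. One would like to assume only that nothing is repeated, which is clearly necessary. We prove that this suffices for non-integer Dirichlet laws and for generic laws, and we disprove it for general laws. For an arbitrary law we show that only components with exactly equal variances can obstruct one another.

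The second part concerns unknown latent laws, which CN name as the next theoretical problem. Gaussian deconvolution suggests logarithmic rates. We show that the affine spaces and variances nevertheless satisfy a linear inverse bound, under a condition that is also necessary. The weights obey a different criterion, which involves orthogonality of normal spaces.

The tools are as follows. We first separate the components by variance, so that first-order identifiability becomes a local identity between compactly supported distributions. For Dirichlet laws we analyze this identity through the monodromy of the Markov–Krein transform. In the nonparametric model we construct a differential operator that annihilates the mixture density whatever the latent measures are.

Section 2 describes the model and related work. Sections 3 and 4 give the inverse bounds, and Section 5 derives the rates. Proofs are in the appendices.

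### Notation

We write $h^2(P,Q)=\int(\sqrt p-\sqrt q)^2$, and $\kappa(P,Q)$ for the supremum distance between distribution functions on $\mathbb R^D$. Then $\kappa\le d_{\rm TV}\le h$, and

$$\Big|\int f\,d(P-Q)\Big|\le\|\partial_1\cdots\partial_Df\|_1\,\kappa(P,Q),\qquad f\in C_c^\infty .\tag{2}$$

We state our inverse bounds with $\kappa$ where possible, so they also hold in total variation. "Distribution" means Schwartz distribution, and $\phi_0=\delta_0$. Constants $c,C>0$ may depend on the true parameter.

## 2 Model

We observe $X_1,\dots,X_n$ i.i.d. from a law $P_0$ of the form (1), with $K$ known.

In the **polytope model**, $G_k$ is the law of $\Theta_k\beta$. Here $\Theta_k=(\theta_{k1},\dots,\theta_{kd})\in\mathbb R^{D\times d}$, $d\ge2$, and $\beta\sim P_\beta$. As in CN, $P_\beta$ is known and *admissible*: it is exchangeable, absolutely continuous, and has support $\Delta^{d-1}$. We put $\mathcal S_k=\operatorname{conv}(\theta_{k1},\dots,\theta_{kd})$. We do not require $d<D$.

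In the **nonparametric model**, we fix dimensions $m_1,\dots,m_K<D$. Each $G_k$ is an arbitrary probability measure on an unknown affine space $\mathcal A_k$ of dimension $m_k$.

### 2.1 Related work

Inverse bounds for finite mixtures were developed by Chen (1995), Nguyen (2013), and Heinrich and Kahn (2018), among others. Saberi et al. (2025) study a single noisy simplex. Nguyen and Ho (2026) give inverse bounds for Gaussian admixtures of grouped observations, which is a different model.

With a common noise level, unions of affine spaces can be fitted through vanishing polynomials (Vidal, Ma and Sastry, 2005) and debiased moments (Usevich and Markovsky, 2016; Shklyar, 2016). González-Sanz et al. (2025) obtain $n^{-1/2}$ rates in this way for algebraic sets with known noise covariance. Their debiasing needs a single noise level, whereas our components have different unknown ones. Without low-dimensional structure, Bariletto et al. (2026) obtain a logarithmic contraction rate for a common unknown Gaussian scale.

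We borrow several ideas. Peeling off the smallest variance and examining exponential tails at a vertex are from CN. The Markov–Krein identity is classical (Cifarelli and Regazzini, 1990), and Gravin et al. (2018) use its uniform case to study linear relations among simplices. Liu and Moitra (2021) remove Gaussian components one at a time with powers of first-order differential operators. We adapt that device to components with nonparametric latent measures. The posterior arguments follow Ghosal, Ghosh and van der Vaart (2000) and Ghosal and van der Vaart (2001).

## 3 Inverse Bounds for Polytope Supports

### 3.1 Parametrization and metric

Let $\Psi$ be the set of all $\psi=(\pi_k,\Theta_k,s_k)_{k\le K}$ with positive weights and variances. It has dimension $q=KdD+2K-1$. Put

$$\|\psi-\psi'\|=\sum_k\Big(\sum_j|\theta_{kj}-\theta'_{kj}|+|\pi_k-\pi_k'|+|s_k-s_k'|\Big).$$

The metric of CN, denoted here by $\varrho(\psi,\psi')$, is the minimum of this quantity over relabelings of the components and of the end-members within each component.

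We call $\psi_0$ **identifiable** if $P_\psi=P_{\psi_0}$ implies $\varrho(\psi,\psi_0)=0$. We call it **regular** if

$$\liminf_{\varrho(\psi,\psi_0)\downarrow0}\frac{\kappa(P_\psi,P_{\psi_0})}{\varrho(\psi,\psi_0)}>0 .$$

Let $\psi_0=(\pi_k,\Theta_k,s_k)_k$. Given $b_k,c_k\in\mathbb R$ and $A_k=(a_{k1},\dots,a_{kd})\in\mathbb R^{D\times d}$, define a distribution $T_k$ supported in $\mathcal S_k$ by

$$\langle T_k,f\rangle=\mathbb E\big[b_kf(\Theta_k\beta)+A_k\beta\cdot\nabla f(\Theta_k\beta)+c_k\Delta f(\Theta_k\beta)\big].$$

**Proposition 1.** *The parameter $\psi_0$ is regular if and only if the equations*

$$\sum_{k:\,s_k=s}T_k=0\quad\text{for every }s\tag{3}$$

*force all $b_k,A_k,c_k$ to vanish. If $\psi_0$ is not regular, there are $\psi_\varepsilon$ with $\varrho(\psi_\varepsilon,\psi_0)=\varepsilon$ and $h(P_{\psi_\varepsilon},P_{\psi_0})=O(\varepsilon^2)$.*

Regularity is therefore equivalent to the total variation bound in CN's Theorem 2.

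### 3.2 Inverse bound

**Definition 1.** A parameter is **nondegenerate** if the end-members within each component are distinct, and no two components have both the same set of end-members and the same variance.

It is **locally exposed** if the following hold.

1. The end-members of each component $k$ are $d$ distinct vertices of $\mathcal S_k$.
2. The components can be ordered so that, whenever $k<l$ and $s_k=s_l$, no end-member of component $k$ lies in $\mathcal S_l$.

**Theorem 1.**

**(a)** *For every admissible $P_\beta$,*
$$\text{locally exposed}\ \Longrightarrow\ \text{regular}\ \Longrightarrow\ \text{nondegenerate}.$$

**(b)** *Let $P_\beta=\mathrm{Dir}(\alpha,\dots,\alpha)$. If $\alpha$ is not an integer, then*

$$\text{for all }K,D,\text{ every nondegenerate parameter is regular and identifiable.}\tag{4}$$

*If $\alpha$ is an integer, then (4) is false. In that case a nondegenerate parameter is still regular if no two components of equal variance share an end-member.*

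**(c)** *The admissible laws satisfying (4) contain a dense $G_\delta$ subset of the exchangeable probability densities on $\Delta^{d-1}$, in the $L^1$ topology.*

The proof is in Appendix B.

**Remark 1.** Total exposure implies local exposure, so part (a) contains Theorem 2 of CN. Their proof observes that exposure relative to the components not yet treated would suffice. Part (a) dispenses with the common convex hull altogether, and condition 2 is vacuous when the variances are distinct. Under (4), polytopes may be nested, share faces or share an affine hull, and end-members may be interior points.

The next two examples show that condition 2 cannot be replaced by either of two natural alternatives. In both, $K=d=2$ and the weights and variances are equal.

**Example 1 (distinct affine hulls do not suffice).** Let $P_\beta$ be uniform, with segments $[0,e_1]$ and $[0,e_2]$. Replace them by $[\varepsilon e_1,e_1]$ and $[-\varepsilon e_2,e_2]$, with weights $(1-\varepsilon)/2$ and $(1+\varepsilon)/2$. The first-order changes are $-\delta_0/2$ and $\delta_0/2$, so (3) has a nonzero solution. This parameter is identifiable, by Proposition 2 below, but it is not regular.

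**Example 2 (distinct end-members do not suffice).** Let $\beta_1$ have the symmetric triangular density, and take the collinear segments $[0,2]$ and $[1,3]$. The first latent density is $g(x)=(1-|x-1|)_+$, and

$$\partial_\varepsilon\big|_{\varepsilon=0}\,(1+\varepsilon)\,g\big(x/(1+\varepsilon)\big)=g-xg'=2\cdot\mathbf 1_{[1,2]}.$$

The reflection $x\mapsto3-x$ gives the same derivative for the second component. Subtracting the two gives a nonzero solution of (3).

### 3.3 Identifiability

Regularity does not imply identifiability. For uniform $P_\beta$ and equal variances, the mixture of $[0,3]$ and $[1,2]$ with weights $3/4,1/4$ is locally exposed. It equals the balanced mixture of $[0,2]$ and $[1,3]$. The following criterion combines the arguments of CN's Theorem 1 and Lemma 4.1.

**Proposition 2.** *Let $P_\beta$ be admissible. Group the components of $\psi_0$ by the pair $(s_k,\operatorname{aff}\mathcal S_k)$. If each group is totally exposed on its own, then $\psi_0$ is identifiable.*

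Totally exposed parameters are thus regular and identifiable for every admissible law. So are all parameters that have distinct variances and satisfy condition 1. When $d\le D+1$, these make up almost all of $\Psi$.

**Corollary 1.** *If $\psi_0$ is regular and identifiable, then*
$$\kappa(P_\psi,P_{\psi_0})\ge c\min\{\varrho(\psi,\psi_0),1\}\quad\text{for all }\psi\in\Psi.$$

No compactness of the parameter space is required.

## 4 Inverse Bounds for Nonparametric Latent Measures

Let $\mathcal M$ be the set of all $\xi=(\pi_k,\mathcal A_k,G_k,s_k)_{k\le K}$ in the nonparametric model, with positive weights and variances. Let $\mathcal M_R$ be the subset in which every $s_k\le R$ and every $G_k$ is supported in the ball of radius $R$.

For the true parameter $\xi_0$ only, we assume that each $G_k^0$ is compactly supported and absolutely continuous on $\mathcal A_k^0$. Let $N_k$ be the space of vectors normal to $\mathcal A_k^0$. With $\operatorname{pr}$ denoting orthogonal projection, define

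$$\omega(\xi,\xi_0)=\min_\tau\sum_k\Big(\sup_{|x|\le1}\big|\operatorname{pr}_{\mathcal A_{\tau(k)}}x-\operatorname{pr}_{\mathcal A_k^0}x\big|+|s_{\tau(k)}-s_k^0|\Big).$$

The minimum is over dimension-preserving permutations. We label the components of $\xi$ by a minimizer.

**Assumption N.** There are no $k\ne l$ with $s_k^0=s_l^0$ and $\mathcal A_k^0\subseteq\mathcal A_l^0$.

**Definition 2.** Components $k\neq l$ **interfere** if either

1. $s_k^0=s_l^0$ and $\mathcal A_k^0\cap\mathcal A_l^0\ne\emptyset$, or
2. $s_k^0\ne s_l^0$ and $N_k\perp N_l$.

**Theorem 2.**

**(a)** *Under Assumption N,*
$$\kappa(P_\xi,P_0)\ge c\min\{\omega(\xi,\xi_0),1\}\quad\text{for all }\xi\in\mathcal M.$$
*If Assumption N fails, then $h(P_\xi,P_0)$ can be made arbitrarily small while $\omega(\xi,\xi_0)$ stays bounded away from zero.*

**(b)** *Let Assumption N hold and let $\xi_0\in\mathcal M_R$. If component $k$ interferes with no other, then for every polynomial $g$,*
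$$\Big|\pi_k\int g\,dG_k-\pi_k^0\int g\,dG_k^0\Big|\le C_g\,h(P_\xi,P_0)\quad\text{for all }\xi\in\mathcal M_R.$$
*If it interferes with another component, then for all small $\varepsilon>0$ there is $\xi_\varepsilon\in\mathcal M_R$ with the true spaces and variances, with $\pi_k=\pi_k^0+\varepsilon$, and with $h(P_{\xi_\varepsilon},P_0)=o(\varepsilon)$.*

The proof is in Appendix C. Its starting point is that if an affine function $\ell$ vanishes on $\mathcal A_k$, then $\ell+s_k\nabla\ell\cdot\nabla$ annihilates $G_k\star\phi_{s_k}$. These operators have scalar commutators, so a suitable product of their powers annihilates the whole mixture.

**Remark 2.** In (a), compact support of $G_k^0$ is needed only if $N_k\perp N_l$ for some component $l$ with a different variance. This cannot happen when $m_k+m_l<D$ for all $l\neq k$. In that case Gaussian latent measures are covered as well.

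**Remark 3.** There is no inverse bound for the end-members when the mixing law is entirely unknown. Dilating a polytope about its barycenter and giving the added region little mass moves the vertices by a fixed amount but barely changes $P$.

## 5 Convergence Rates of Parameter Estimates

We call a rate $r_n$ **attainable** at the true parameter if some estimator has error $O_P(r_n)$ along every sequence of parameters in the model whose laws satisfy $h(P_n,P_0)=O(n^{-1/2})$.

**Theorem 3.** *Consider the polytope model. Let $\psi_0$ be regular and identifiable, and let the prior satisfy*
$$cr^q\le\Pi(\varrho(\psi,\psi_0)\le r)\le Cr^q\quad\text{for all small }r.$$
*Then for every $M_n\to\infty$,*
$$\Pi\big(\varrho(\psi,\psi_0)>M_n/\sqrt n\ \big|\ X_1,\dots,X_n\big)\to0\quad\text{in }P_{\psi_0}\text{-probability}.$$
*The rate $n^{-1/2}$ is attainable, and no faster rate is. If $\psi_0$ is not regular, no rate $o(n^{-1/4})$ is attainable.*

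The prior condition holds for the priors in CN's Theorem 3 when $\psi_0$ is an interior point of their support. It also holds for any positive continuous density on $\Psi$.

**Theorem 4.** *Consider the nonparametric model under Assumption N.*

**(a)** *The rate $n^{-1/2}$ is attainable over $\mathcal M$ for the loss $\omega$.*

**(b)** *If $\xi_0\in\mathcal M_R$, the rate $n^{-1/2}$ is attainable over $\mathcal M_R$ for $\pi_k$ if and only if component $k$ interferes with no other.*

**(c)** *Let $2\le d\le D$. Suppose $G_k^0$ is the law of $\Theta_k^0\beta$, where $\Theta_k^0$ has affinely independent columns and $\beta$ has an unknown absolutely continuous law $\mu_k^0$ on $\Delta^{d-1}$. Give $\psi$ a prior density that is bounded below near $\psi_0$. Independently, give each $\mu_k$ a Dirichlet process prior whose base measure has a density bounded below on $\Delta^{d-1}$. Then, for large $M_0$,*
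$$\Pi\big(\omega(\xi,\xi_0)>M_0(\log n)^{d/2}/\sqrt n\ \big|\ X_1,\dots,X_n\big)\to0\quad\text{in }P_0\text{-probability}.$$

Both theorems are proved in Appendix D.

## 6 Conclusion

Total exposure is not what governs the parametric rate. For non-integer Dirichlet laws and for generic laws, the only obstruction is repetition. When the latent measures are unknown, the obstruction is nesting for the spaces and variances, and interference for the weights.

Several questions remain open. For a law violating (4), we give sufficient conditions and the analytic criterion (3), but no geometric description of all regular parameters. We do not determine the exact rates at irregular parameters or for interfering weights. All results assume Gaussian noise and known $K$, and the constants depend on the truth.

## References

- Bariletto, N., Le, D., Rinaldo, A. and Ho, N. (2026). Convergence rates for latent mixing measures in infinite homoscedastic location-scale mixture models. arXiv:2605.06845.
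- Chakraborty, S. and Nguyen, X. (2026). Learning mixtures of nonparametric and convolutional measures on effectively low-dimensional affine spaces. arXiv:2604.17236.
- Chen, J. (1995). Optimal rate of convergence for finite mixture models. *Ann. Statist.* 23.
- Cifarelli, D. M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. *Ann. Statist.* 18.
- Ghosal, S., Ghosh, J. K. and van der Vaart, A. (2000). Convergence rates of posterior distributions. *Ann. Statist.* 28.
- Ghosal, S. and van der Vaart, A. (2001). Entropies and rates of convergence for maximum likelihood and Bayes estimation for mixtures of normal densities. *Ann. Statist.* 29.
- González-Sanz, A., Mordant, G., Samperio, Á. and Sen, B. (2025). Estimation of algebraic sets: extending PCA beyond linearity. arXiv:2508.01976.
- Gravin, N., Pasechnik, D., Shapiro, B. and Shapiro, M. (2018). On moments of a polytope. *Anal. Math. Phys.* 8.
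- Heinrich, P. and Kahn, J. (2018). Strong identifiability and optimal minimax rates for finite mixture estimation. *Ann. Statist.* 46.
- Kiefer, J. (1961). On large deviations of the empiric d.f. of vector chance variables and a law of the iterated logarithm. *Pacific J. Math.* 11.
- Liu, A. and Moitra, A. (2021). Settling the robust learnability of mixtures of Gaussians. *STOC*; arXiv:2011.03622.
- Nguyen, V. and Ho, N. (2026). The geometry of latent recovery in Gaussian admixture models. arXiv:2612.03267.
- Nguyen, X. (2013). Convergence of latent mixing measures in finite and infinite mixture models. *Ann. Statist.* 41.
- Saberi, S. A. H., Najafi, A., Motahari, A. and Khalaj, B. H. (2025). Fundamental limits of learning high-dimensional simplices in noisy regimes. arXiv:2506.10101.
- Shklyar, S. (2016). Equivariant adjusted least squares estimator in two-line fitting model. arXiv:1604.02928.
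- Usevich, K. and Markovsky, I. (2016). Adjusted least squares fitting of algebraic hypersurfaces. *Linear Algebra Appl.*; arXiv:1412.2291.
- Vidal, R., Ma, Y. and Sastry, S. (2005). Generalized principal component analysis (GPCA). *IEEE Trans. Pattern Anal. Mach. Intell.* 27.

## Appendix A: Auxiliary Results

**Lemma A.1.** *Let $0\le t_1<\dots<t_r$. Suppose the $U_i$ are all compactly supported distributions, or are all finite signed measures singular with respect to Lebesgue measure. If $\sum_iU_i\star\phi_{t_i}=0$, then every $U_i=0$.*

*Proof.* Gaussian convolution is injective on tempered distributions, so $U_1=-\sum_{i>1}U_i\star\phi_{t_i-t_1}$. The right side is a real analytic function. If it is compactly supported, or singular as a measure, it is zero. Now use induction on $r$. ∎

**Lemma A.2.** *Suppose $P_n=\sum_k\pi_{k,n}G_{k,n}\star\phi_{s_{k,n}}$ converges weakly to a probability measure $P$. Then along a subsequence, $\pi_{k,n}\to\pi_k'$ for all $k$, and whenever $\pi'_k>0$ we have $s_{k,n}\to s_k'\ge0$ and $G_{k,n}\to G_k'$ weakly. Moreover $P=\sum_{\pi'_k>0}\pi_k'G_k'\star\phi_{s_k'}$.*

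*Proof.* Pass to a subsequence on which the weights converge. If $\pi_k'>0$, the laws $G_{k,n}\star\phi_{s_{k,n}}\le P_n/\pi_{k,n}$ are tight. Their densities are at most $Cs_{k,n}^{-D/2}$, so the variances are bounded. The latent variable is then a difference of two tight sequences, so $G_{k,n}$ is tight. Extract convergent subsequences. ∎

We also use a weighted space. Let $\bar s$ be the largest true variance, $t=3\bar s/4$, and $H=L^2(\phi_t^{-1}dx)$. Since $p_0\ge c\phi_t$,

$$h(P,P_0)\le C\|p-p_0\|_H.\tag{5}$$

The space $H$ contains every Gaussian density with covariance at most $\bar sI$. The map $(y,s)\mapsto\phi_s(\cdot-y)$ is smooth into $H$ for $0<s<2t$.

## Appendix B: Proofs in Section 3

### B.1 Proof of Proposition 1

There are finitely many relabelings, so $\varrho(\psi,\psi_0)=\|\psi-\psi_0\|$ in a Euclidean neighborhood of $\psi_0$. By the heat equation, the derivative of $p_\psi$ at $\psi_0$ in a direction $v=(\dot\pi,\dot\Theta,\dot s)$ is

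$$\partial_vp_{\psi_0}=\sum_kT_k\star\phi_{s_k},\qquad b_k=\dot\pi_k,\quad A_k=\pi_k\dot\Theta_k,\quad c_k=\pi_k\dot s_k/2.$$

By Lemma A.1 this vanishes if and only if (3) holds. Testing (3) against $f=1$ gives $\sum_k b_k=0$, so every solution comes from a tangent direction to $\Psi$.

If $\psi_0$ is not regular, take $\psi_n\to\psi_0$ with $\kappa(P_{\psi_n},P_{\psi_0})=o(\|\psi_n-\psi_0\|)$. Along a subsequence the normalized differences converge to some $v\ne0$. By (2), $\partial_vp_{\psi_0}=0$.

Conversely, suppose $\partial_vp_{\psi_0}=0$ with $\|v\|=1$. Taylor's theorem in $H$ and (5) give $h(P_{\psi_0+\varepsilon v},P_{\psi_0})=O(\varepsilon^2)$, so $\psi_0$ is not regular. ∎

### B.2 Proof of Theorem 1(a)

*Regular implies nondegenerate.* If $\theta_{ki}=\theta_{kj}$ with $i\ne j$, take $a_{ki}=-a_{kj}\ne0$ and all other coefficients zero. Exchangeability gives $T_k=0$. If components $k$ and $l$ coincide, take $b_k=-b_l\ne0$. In both cases (3) has a nonzero solution.

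*Locally exposed implies regular.* Let (3) hold, and order the components as in Definition 1. Suppose the coefficients of components $1,\dots,k-1$ vanish. Then
$$T_k=-\sum_{l>k,\ s_l=s_k}T_l,$$
so $T_k$ vanishes near every $\theta_{kj}$.

Fix $j$. The unit vectors $u$ with $u\cdot\theta_{kj}>u\cdot\theta_{ki}$ for all $i\ne j$ form a nonempty open subset of the sphere. Take such a $u$ and put $y(x)=u\cdot(x-\theta_{kj})$. The support of $T_k$ is a compact subset of $\mathcal S_k\setminus\{\theta_{kj}\}$, so $y\le-2\delta$ on it for some $\delta>0$. Since $T_k$ has finite order,
$$\langle T_k,e^{\lambda y}\rangle=O(e^{-\delta\lambda})\quad\text{as }\lambda\to\infty.$$

On the other hand,
$$\langle T_k,e^{\lambda y}\rangle=Z(\lambda)\big[b_k+\lambda\,u\cdot A_k\mathbb E_\lambda\beta+c_k\lambda^2\big],\qquad Z(\lambda)=\mathbb Ee^{\lambda y(\Theta_k\beta)},$$
where $\mathbb E_\lambda$ is expectation under the exponentially tilted law. The function $y(\Theta_k\beta)$ has its unique maximum, zero, at $e_j\in\operatorname{supp}P_\beta$. Hence $Z(\lambda)=e^{-o(\lambda)}$ and $\mathbb E_\lambda\beta\to e_j$.

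The bracket must therefore tend to zero. This gives $c_k=0$ and then $u\cdot a_{kj}=0$. Varying $u$ and $j$ gives $A_k=0$. Finally $T_k=b_kG_k$ vanishes near a point of $\operatorname{supp}G_k$, so $b_k=0$. ∎

### B.3 Proof of Theorem 1(b)

Let $u$ be a unit vector whose inner product takes different values at different end-members. Such vectors are dense in the sphere. Put $y_{kj}=u\cdot\theta_{kj}$ and $f_z(x)=(z-u\cdot x)^{-d\alpha}$. For large real $z$, the Markov–Krein identity states that

$$\int f_z\,dG_k=F_k(z):=\prod_{j=1}^d(z-y_{kj})^{-\alpha}.$$

Differentiating in the $y_{kj}$ and using $\Delta f_z=\partial_z^2f_z$, we get $\langle T_k,f_z\rangle=F_kR_k$, where

$$R_k(z)=b_k+\alpha\sum_j\frac{u\cdot a_{kj}}{z-y_{kj}}+c_k\frac{F_k''(z)}{F_k(z)}.$$

Let $\psi_0$ be nondegenerate. The coefficient of $(z-y_{kj})^{-2}$ in the rational function $R_k$ is $c_k\alpha(\alpha+1)$. Thus $R_k=0$ implies $c_k=0$, then $u\cdot a_{kj}=0$ for all $j$, then $b_k=0$. As $u$ can be varied, regularity follows once we show that $\sum_{s_k=s}F_kR_k=0$ forces each $R_k=0$.

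*Non-integer $\alpha$.* Each $F_kR_k$ continues analytically along paths that avoid the projected end-members. A loop around one such point $y$ multiplies it by $\zeta^{m}$, where $\zeta=e^{-2\pi\mathrm i\alpha}\ne1$ and $m$ is the number of $j$ with $y_{kj}=y$. Each nonzero $F_kR_k$ is therefore a joint eigenvector of the monodromy operators. Its eigenvalue differs from 1 exactly at $y_{k1},\dots,y_{kd}$.

By nondegeneracy, components of equal variance have different systems of eigenvalues. Joint eigenvectors with different systems are linearly independent, so every $R_k=0$.

For identifiability, let $P_{\psi'}=P_{\psi_0}$, and choose $u$ to separate the end-members of both parameters. Lemma A.1 gives
$$\sum_{s_l'=s}\pi_l'F_l'=\sum_{s_k=s}\pi_kF_k\quad\text{for each }s.$$
If $F_l'$ has the same eigenvalues as $F_k$, it has the same $d$ branch points, and hence the same end-members. Comparing joint eigenspaces shows that each true component occurs in $\psi'$ with total weight $\pi_k$. There are $K$ distinct true components, so $\varrho(\psi',\psi_0)=0$.

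*Integer $\alpha$.* Now each $F_kR_k$ is rational and vanishes at infinity. If components of equal variance share no end-member, their pole sets are disjoint, so every $F_kR_k=0$.

To disprove (4), take $r$ collinear points with $\binom rd>r\alpha$. Use all $K=\binom rd$ subsets of size $d$ as components, with a common variance. The $F_k$ lie in the space of rational functions that vanish at infinity and have poles of order at most $\alpha$ at $r$ given points. This space has dimension $r\alpha$, so $\sum_kb_kF_k=0$ for some $b\neq0$.

Expanding at infinity shows that $\sum_kb_kG_k$ has all moments zero along the line, so this compactly supported measure is zero. The parameter is nondegenerate but not regular. ∎

### B.4 Proof of Theorem 1(c)

We use a dimension count of the kind familiar from transversality theory. The exchangeable probability densities form a complete metric space $\mathfrak D\subset L^1$. Those with full support form a dense $G_\delta$ subset. By Baire's theorem it suffices to treat fixed $K$ and $D$.

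Let $W$ be the disjoint union of
$$\{(\psi_0,v):v\ne0\}\quad\text{and}\quad\{(\psi_0,\psi):\varrho(\psi,\psi_0)>0\},$$
with $\psi_0$ nondegenerate in both sets. Each is an open subset of $\mathbb R^{2q}$. For $w\in W$, let $\Phi(w,\mu)$ be the function $\partial_vp_{\psi_0}$, respectively $p_\psi-p_{\psi_0}$, computed with $P_\beta=\mu$. It is linear in $\mu$ and smooth in $w$. An admissible $\mu$ satisfies (4) for these $K,D$ if $\Phi(w,\mu)\not\equiv0$ for all $w\in W$.

**Step 1: for every $w$ and $r$, there are $\mu_1,\dots,\mu_r\in\mathfrak D$ with $\Phi(w,\mu_j)$ linearly independent.** Let $\bar\delta_\beta$ be the average of the point masses at the permutations of $\beta$. Then

$$\Phi(w,\bar\delta_\beta)=\sum_i\big(Q_i(\beta)\delta_{\Xi_i\beta}\big)\star\phi_{t_i}.$$

Here $(\Xi_i,t_i)$ runs over the distinct pairs consisting of a column permutation of an end-member matrix and its variance. Each $Q_i(\beta)$ is a constant-coefficient differential operator, affine in $\beta$.

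Some index $i_0$ belonging to $\psi_0$ has $Q_{i_0}(\beta)\ne0$ for almost every $\beta$. In the first case, this holds because the $K\,d!$ pairs are distinct and $v\neq0$. In the second, the $Q_i$ are the masses of a nonzero difference of two probability measures, so one of them is negative.

The matrix $\Xi_{i_0}$ has distinct columns. Hence, for almost every $(\beta^1,\dots,\beta^r)$, each pair $(\Xi_{i_0}\beta^j,t_{i_0})$ differs from all the other pairs $(\Xi_i\beta^{j'},t_i)$. By Lemma A.1, the functions $\Phi(w,\bar\delta_{\beta^j})$ are linearly independent. Independence is witnessed by evaluation at $r$ points, so it persists when the $\bar\delta_{\beta^j}$ are weakly approximated by densities.

**Step 2: the bad laws are meagre.** Fix $w_0\in W$ and $r>2q$. By Step 1, there are $\mu_j$ and points $x_i$ such that the matrix $M(w)=(\Phi(w,\mu_j)(x_i))_{i,j\le r}$ is invertible on a compact neighborhood $V$ of $w_0$. The set
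$$B_V=\{\mu\in\mathfrak D:\Phi(w,\mu)\equiv0\text{ for some }w\in V\}$$
is closed.

Fix $\mu\in\mathfrak D$. If $a\in(0,\infty)^r$ and $(\mu+\sum_j a_j\mu_j)/(1+\sum_j a_j)\in B_V$, then
$$a=-M(w)^{-1}\big(\Phi(w,\mu)(x_i)\big)_i\quad\text{for some }w\in V.$$
Such $a$ lie in a smooth image of a $2q$-dimensional set, which is Lebesgue null in $\mathbb R^r$. So $\mu$ is a limit of points outside $B_V$, and $B_V$ is nowhere dense. Countably many such $V$ cover $W$. ∎

### B.5 Proof of Proposition 2

Suppose $P_\psi=P_{\psi_0}$. Lemma A.1 separates the variances. Each latent measure is absolutely continuous on its affine hull, and such measures on different hulls are mutually singular. The latent mixtures therefore agree group by group.

For a true group with $r$ components, the convex hull of the support has $rd$ vertices. Each must be an end-member of the corresponding group of $\psi$, which thus has at least $r$ components. Summing over groups shows that it has exactly $r$, and that each vertex is used exactly once.

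Near a vertex $\theta$, the support therefore coincides with one true polytope and with one polytope of $\psi$. These have the same edge directions at $\theta$. A ray from $\theta$ contains at most one other vertex of the hull, so $\theta$ has the same neighbors in both polytopes. The graph of a polytope is connected, so the two polytopes coincide. Comparing masses near $\theta$ identifies the weight. ∎

### B.6 Proof of Corollary 1

By regularity, it suffices to show that $\kappa(P_{\psi_n},P_{\psi_0})\to0$ implies $\varrho(\psi_n,\psi_0)\to0$ along a subsequence. Apply Lemma A.2.

If $\pi_k'>0$, then $\Theta_{k,n}$ is bounded. Otherwise $\Theta_{k,n}/\|\Theta_{k,n}\|$ would have a nonzero limit point $\Xi$. Since $\Xi\beta\ne0$ almost surely, this would contradict tightness. We may thus assume that $\Theta_{k,n}$ converges. Lemma A.1 shows that $s_k'$ is one of the true variances, so it is positive.

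If some $\pi_l'=0$, splitting another limiting component into identical copies would give a degenerate parameter in $\Psi$ with law $P_{\psi_0}$. This is impossible, because $\psi_0$ is identifiable and nondegenerate. So the limit lies in $\Psi$, and identifiability completes the proof. ∎

## Appendix C: Proofs in Section 4

We drop the superscript $0$ from the true parameters and write $p_k=G_k\star\phi_{s_k}$.

### C.1 Differential operators

An operator has *degree at most $r$* if it is a linear combination of products of at most $r$ of the operators $x_i,\partial_i$. For an affine function $\ell$ with gradient $\nu$, and $s\in\mathbb R$, put
$$L_{\ell,s}=\ell+s\,\partial_\nu.$$
The identity $x\phi_t=-t\nabla\phi_t$ and a direct calculation give

$$L_{\ell,s}(U\star\phi_t)=(L_{\ell,s-t}U)\star\phi_t,\qquad[L_{\ell,s},L_{\ell',s'}]=(s-s')\,\nu\cdot\nu'.\tag{6}$$

In particular, $L_{\ell,s}$ annihilates $G\star\phi_s$ whenever $\ell$ vanishes on the support of $G$.

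If $L$ has degree at most one, then $\operatorname{ad}_L=[L,\cdot]$ lowers degree. For $B$ of degree at most $r$, we therefore have

$$L^{r+j}B=\sum_{i\le r}\binom{r+j}{i}\operatorname{ad}_L^i(B)\,L^{r+j-i}=B'L^j,\tag{7}$$

where the coefficients of $B'$ are polynomials in those of $L$ and $B$.

### C.2 Proof of Theorem 2(a)

Let Assumption N hold, and suppose the inequality fails. Then there are $\xi_n$ with
$$\kappa(P_{\xi_n},P_0)=o\big(\min\{\omega(\xi_n,\xi_0),1\}\big).$$
We pass to subsequences freely.

**Step 1: consistency.** Apply Lemma A.2. If $\pi_l'>0$, the spaces $\mathcal A_{l,n}$ meet a fixed ball. They converge to a space $\mathcal A_l'$ of dimension $m_l$ that carries $G_l'$. By Lemma A.1,
$$\sum_{s_k=s}\pi_kG_k=\sum_{s_l'=s}\pi_l'G_l'\quad\text{for every }s.$$
The measure $G_k$ gives no mass to proper affine subspaces of $\mathcal A_k$. So there is an index $\tau(k)$ with $\pi'_{\tau(k)}>0$, $s'_{\tau(k)}=s_k$ and $\mathcal A_k\subseteq\mathcal A'_{\tau(k)}$.

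We show by descending induction on dimension that $\tau$ is a permutation and that these inclusions are equalities. Suppose this holds on the indices of dimension greater than $m$, and let $m_k=m$. If $\tau(k)$ had larger dimension, then $\tau(k)=\tau(l)$ for some $l$ with $m_l>m$. This would give $\mathcal A_k\subset\mathcal A_l$ and $s_k=s_l$, contrary to Assumption N. Hence $\mathcal A'_{\tau(k)}=\mathcal A_k$.

Assumption N also makes $\tau$ injective on the indices of dimension $m$, so it permutes them. Thus $\omega(\xi_n,\xi_0)\to0$.

**Step 2: an annihilator.** After relabeling, $\mathcal A_{k,n}=\{y+u_{k,n}(y):y\in\mathcal A_k\}$ for an affine map $u_{k,n}:\mathcal A_k\to N_k$. Put
$$\varepsilon_n=\sum_k\big(\|u_{k,n}\|+|s_{k,n}-s_k|\big)\asymp\omega(\xi_n,\xi_0).$$
We may assume that $(u_{k,n},s_{k,n}-s_k)/\varepsilon_n\to(\dot u_k,\dot s_k)$. Number the components so that $(\dot u_1,\dot s_1)\ne0$ and so that those with variance $s_1$ are $1,\dots,J$.

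Choose unit vectors $\nu_l\in N_l$ and put $\ell_l(x)=\nu_l\cdot(x-\operatorname{pr}_{\mathcal A_l}x)$. We require two properties:

- $(\nu_1\cdot\dot u_1,\dot s_1)\ne0$;
- $\ell_l\not\equiv0$ on $\mathcal A_1$ for $2\le l\le J$, which is possible by Assumption N.

The affine function $\ell_{l,n}=\ell_l-\nu_l\cdot u_{l,n}\circ\operatorname{pr}_{\mathcal A_l}$ vanishes on $\mathcal A_{l,n}$. Write $L_l=L_{\ell_l,s_l}$ and $L_{l,n}=L_{\ell_{l,n},s_{l,n}}$. Define

$$\Lambda_n=L_{K,n}^{r_K}\cdots L_{2,n}^{r_2}L_{1,n},\qquad r_1=1,\quad r_l=r_1+\dots+r_{l-1}+3.$$

By (7), for each $l\ge2$ we have $\Lambda_n=B_{l,n}L_{l,n}^3$, where $B_{l,n}$ has bounded coefficients. So $\Lambda_n$ annihilates every component of $p_{\xi_n}$. By (2), for $f\in C_c^\infty$,

$$\langle\Lambda_np_0,f\rangle=\langle p_0-p_{\xi_n},\Lambda_n^*f\rangle=o(\varepsilon_n).\tag{8}$$

**Step 3: the first-order term.** Let $l\ge2$. The operator $E=L_{l,n}-L_l$ has degree at most one and coefficients $O(\varepsilon_n)$. Since $L_lp_l=0$, testing against any $f\in C_c^\infty$ gives
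$$L_{l,n}^3p_l=L_l^2Ep_l+O(\varepsilon_n^2).$$
The first term is zero by (7). Only component 1 therefore contributes to (8) at order $\varepsilon_n$, and

$$L_K^{r_K}\cdots L_2^{r_2}\big(L_{\dot\ell,s_1}+\dot s_1\partial_{\nu_1}\big)p_1=0,\qquad\dot\ell=-\nu_1\cdot\dot u_1\circ\operatorname{pr}_{\mathcal A_1}.$$

Using (6) and cancelling the convolution with $\phi_{s_1}$, we obtain

$$\tilde L_K^{r_K}\cdots\tilde L_{J+1}^{r_{J+1}}(Q\,T)=0,\tag{9}$$

where
$$\tilde L_l=L_{\ell_l,s_l-s_1},\qquad Q=\prod_{l=2}^J\ell_l^{r_l},\qquad T=\dot\ell\,G_1+\dot s_1\partial_{\nu_1}G_1 .$$

**Step 4: the contradiction.** For $l>J$, the operator $\tilde L_l$ is injective on distributions supported in $\operatorname{supp}G_1$. Indeed, $\tilde L_lU=0$ means
$$\partial_{\nu_l}\Big(e^{\ell_l^2/(2(s_l-s_1))}U\Big)=0.$$
The support of $U$ is then a union of lines parallel to $\nu_l$, and $\operatorname{supp}G_1$ contains no line. (If $N_l\not\perp N_1$, we can instead choose $\nu_l$ not parallel to $\mathcal A_1$. This proves Remark 2.)

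Differential operators do not enlarge supports, so (9) gives $QT=0$. Multiply by $\ell_1$. Since $\ell_1G_1=0$ and $\ell_1\partial_{\nu_1}G_1=-G_1$, we get $\dot s_1QG_1=0$.

The polynomial $Q$ is nonzero $G_1$-almost everywhere, so $\dot s_1=0$. Then $Q\dot\ell\,G_1=0$, so $\dot\ell=0$ on $\mathcal A_1$. This contradicts the choice of $\nu_1$.

**Necessity.** Suppose $\mathcal A_k\subseteq\mathcal A_l$ and $s_k=s_l$. Merge component $k$ into component $l$, which does not change $P_0$. Then add a component of arbitrarily small weight on a fixed $m_k$-dimensional space different from all the true ones. ∎

### C.3 Proof of Theorem 2(b)

**No interference.** Take $k=1$. Let $\mathcal I_l$ be the left ideal generated by the operators $L_{\ell,s_l}$ with $\ell=0$ on $\mathcal A_l$. We claim that for each $l\ge2$ there is a generator $L_l$ of $\mathcal I_l$ such that, for every $r\ge1$,
$$C_rL_l^r\in1+\mathcal I_1\quad\text{for some }C_r\text{ of degree at most }r.$$

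- If $s_l=s_1$, the two spaces are disjoint. Choose $\ell$ equal to 0 on $\mathcal A_l$ and to 1 on $\mathcal A_1$. Then $L_l=L_{\ell,s_1}=1+L_{\ell-1,s_1}$, and $C_r=1$ works.
- If $s_l\ne s_1$, then $N_1\not\perp N_l$. By (6) there are generators with $[L_1,L_l]=\gamma\ne0$. From $L_1L_l^r=L_l^rL_1+r\gamma L_l^{r-1}$, induction gives $L_1^rL_l^r\in r!\gamma^r+\mathcal I_1$.

Put $\Lambda^{(1)}=1$ and $\Lambda^{(l)}=C_rL_l^r\Lambda^{(l-1)}$, with $r=1+\deg\Lambda^{(l-1)}$. The set $1+\mathcal I_1$ is closed under multiplication. Together with (7), this shows that $\Lambda=\Lambda^{(K)}$ satisfies

$$\Lambda\in1+\mathcal I_1,\qquad\Lambda\in\mathcal I_l\ \ (l\ge2),\qquad\deg\Lambda<3^{K-1}.$$

Let $\xi'\in\mathcal M_R$ with $\omega=\omega(\xi',\xi_0)$ small, and denote its component densities by $p'_l$. Any fixed generator of $\mathcal I_l$ is within $O(\omega)$ of an operator that annihilates $p_l'$. Moments are uniformly bounded on $\mathcal M_R$. For the polynomial $f=e^{-s_1\Delta/2}g$, it follows that

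$$\int\Lambda^*f\,dP_{\xi'}=\pi_1'\int f\,p_1'+O(\omega)=\pi_1'\int g\,dG_1'+O(\omega).$$

The errors vanish at $\xi_0$. Let $\mathrm m(P,Q)$ be the largest difference between corresponding moments of order at most $\deg g+3^{K-1}$. Part (a) now gives

$$\Big|\pi_1'\int g\,dG_1'-\pi_1\int g\,dG_1\Big|\le C\,(\kappa+\mathrm m)(P_{\xi'},P_0).\tag{10}$$

When $\omega$ is not small, (10) still holds, because its left side is bounded and $\kappa$ is bounded below. Finally, $\mathrm m\le Ch$ on $\mathcal M_R$ by the Cauchy–Schwarz inequality.

**Interference.** Let $k$ and $l$ interfere, with $s_k\le s_l$. Their spaces meet: in the second case of Definition 2, this holds because $N_k\cap N_l=\{0\}$. Take a common point as the origin of coordinates.

Let $\Gamma$ be the centered Gaussian density with variance $s_k$ on $N_k$ and variance $s_l$ on $N_k^\perp$. For both $i=k$ and $i=l$, it has the form
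$$\Gamma(x)=u_i(x_\parallel)\,\phi_{s_i}(x_\perp),\qquad x_\parallel\in\mathcal A_i,\ x_\perp\in N_i.$$
For $i=l$ this uses that either $s_k=s_l$ or $N_l\subseteq N_k^\perp$.

We claim that $\Gamma$ lies in the $H$-closure of $\{(wG_i)\star\phi_{s_i}:w\text{ bounded}\}$. Let $f\in L^2(\phi_t\,dx)$, the dual of $H$, annihilate this set. Then $f\star\phi_{s_i}$ vanishes $G_i$-almost everywhere. It is analytic, so it vanishes on $\mathcal A_i$. Uniqueness of the Laplace transform gives
$$\int f(x_\parallel,x_\perp)\,\phi_{s_i}(x_\perp)\,dx_\perp=0\quad\text{for almost every }x_\parallel.$$
Hence $\int f\Gamma=0$, which proves the claim.

Total mass is a continuous functional on $H$. So for every $\eta>0$ there are bounded $w_k,w_l$ with $\int w_i\,dG_i=1$ and
$$\big\|(w_kG_k)\star\phi_{s_k}-(w_lG_l)\star\phi_{s_l}\big\|_H\le\eta.$$
For small $\varepsilon$, replace $\pi_kG_k$ by $(\pi_k+\varepsilon w_k)G_k$ and $\pi_lG_l$ by $(\pi_l-\varepsilon w_l)G_l$. The new parameter lies in $\mathcal M_R$, its $k$th weight is $\pi_k+\varepsilon$, and (5) gives $h\le C\varepsilon\eta$. Let $\eta\to0$ sufficiently slowly as $\varepsilon\to0$. ∎

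## Appendix D: Proofs in Section 5

Let $\mathbb P_n$ be the empirical measure. We use the inequality of Kiefer (1961): for every law $P$ on $\mathbb R^D$ and every $r>0$,
$$P^n\big(\kappa(\mathbb P_n,P)>r\big)\le C_De^{-nr^2}.$$

**Lemma D.1.** *Suppose $\mathrm{KL}(P_0\|P)\le C_0/n$ on a set $B$ of positive prior mass, and $\kappa(P,P_0)>2r$ on a set $A$. Then for every $M>0$,*

$$\mathbb E_0\,\Pi(A\mid X_1,\dots,X_n)\le C_De^{-nr^2}+\frac{C_0+1}{M}+\frac{C_De^M}{\Pi(B)}\int_Ae^{-n\kappa(P,P_0)^2/4}\,d\Pi.$$

*Proof.* Reject $P_0$ when $\kappa(\mathbb P_n,P_0)>r$. The type I error is at most $C_De^{-nr^2}$. At $P\in A$, the type II error is at most $C_De^{-n\kappa(P,P_0)^2/4}$.

By Jensen's inequality,
$$\int\prod_i\frac p{p_0}(X_i)\,d\Pi\ge\Pi(B)e^{-Z},$$
where $Z$ is the prior average over $B$ of $\sum_i\log(p_0/p)(X_i)$. The negative part of this log-likelihood ratio has expectation at most 1. So $\mathbb E_0Z^+\le C_0+1$, and $P_0^n(Z>M)\le(C_0+1)/M$. On the event that the test accepts and $Z\le M$, bound the expected numerator by Fubini's theorem. ∎

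### D.1 Proof of Theorem 3

The divergence between the laws of $X$ is at most that between the joint laws of the component label, $\beta$ and $X$. Near $\psi_0$ this gives

$$\mathrm{KL}(P_{\psi_0}\|P_\psi)\le\mathrm{KL}(\pi^0\|\pi)+\sum_k\pi_k^0\,\mathbb E\,\mathrm{KL}\big(N(\Theta_k^0\beta,s_k^0I)\,\|\,N(\Theta_k\beta,s_kI)\big)\le C\varrho(\psi,\psi_0)^2.$$

We may assume $M_n\le\sqrt n$. Apply Lemma D.1 with
$$B=\{\varrho\le n^{-1/2}\},\qquad A=\{\varrho>M_n/\sqrt n\},\qquad r=cM_n/\sqrt n,$$
using Corollary 1. We have $\Pi(B)\ge cn^{-q/2}$. Summing over shells of width $n^{-1/2}$,

$$\int_Ae^{-n\kappa^2/4}\,d\Pi\le Cn^{-q/2}\sum_{j\ge\lfloor M_n\rfloor}(j+1)^qe^{-cj^2}+e^{-cn}=o(n^{-q/2}).$$

Let $n\to\infty$ and then $M\to\infty$ to obtain posterior contraction.

For attainability, let $\hat\psi$ minimize $\kappa(P_\psi,\mathbb P_n)$ to within $1/n$. Along any sequence with $h(P_n,P_0)=O(n^{-1/2})$,
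$$\kappa(P_{\hat\psi},P_0)\le2\kappa(\mathbb P_n,P_0)+1/n=O_P(n^{-1/2}).$$
Corollary 1 places both $\hat\psi$ and the sampling parameter within $O_P(n^{-1/2})$ of $\psi_0$.

For the lower bounds, $h(P_n,P_0)=o(n^{-1/2})$ implies that the $n$-fold product laws merge in total variation. By (5), this applies to any parameters at distance $o(n^{-1/2})$ from $\psi_0$. If $\psi_0$ is not regular, Proposition 1 provides such parameters at any distance $o(n^{-1/4})$. Le Cam's two-point argument proves both claims. ∎

### D.2 Proof of Theorem 4

For (a), use the same minimum distance estimator over $\mathcal M$, together with Theorem 2(a).

For sufficiency in (b), minimize $(\kappa+\mathrm m)(P_\xi,\mathbb P_n)$ over $\mathcal M_R$ to within $1/n$, and apply (10) with $g=1$. For necessity, Theorem 2(b) provides $\varepsilon_n$ with $\sqrt n\,\varepsilon_n\to\infty$ and $\sqrt n\,h(P_{\xi_{\varepsilon_n}},P_0)\to0$. The two-point argument applies again.

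For (c), put $\delta=n^{-2}$ and $j_n=\lceil\log n\rceil$. By Carathéodory's theorem, there is a law $\mu_k^*$ with $O(j_n^{d-1})$ atoms that matches the moments of $\mu_k^0$ up to order $j_n$. Let $\Sigma$ be the image of $\mu_k^0-\mu_k^*$ under $\Theta_k^0$, and let $s=s_k^0$. Then

$$\|\Sigma\star\phi_s\|_1^2\le\int\frac{(\Sigma\star\phi_s)^2}{\phi_s}=\iint e^{y\cdot y'/s}\,d\Sigma(y)\,d\Sigma(y')\le4\sum_{j>j_n}\frac{C^j}{j!}=o(\delta^2).$$

Partition the simplex into cells of diameter $O(\delta)$ and volume at least $c\delta^{d-1}$. Keep the cells containing atoms of $\mu_k^*$ and merge the others. This gives sets $U_1,\dots,U_J$ with $J=O(j_n^{d-1})$.

The vector $(\mu_k(U_i))_i$ is a normalized vector of independent gamma variables with shapes in $[c\delta^{d-1},C]$. The $i$th variable falls in $[\mu_k^*(U_i),\,\mu_k^*(U_i)+\delta/J]$ with probability at least $\delta^C$. Hence the set
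$$B=\Big\{\|\psi-\psi_0\|\le\delta,\ \ \sum_i|\mu_k(U_i)-\mu_k^*(U_i)|\le2\delta\ \text{ for all }k\Big\}$$
has prior mass at least $\exp(-C(\log n)^d)$.

On $B$ we have $\|p-p_0\|_1\le C\delta$ and $|\log(p_0/p)|\le C(1+|x|^2)$. By the Cauchy–Schwarz inequality,

$$\mathrm{KL}(P_0\|P)\le\int(p_0-p)\log(p_0/p)\le C\|p-p_0\|_1^{1/2}\le C/n .$$

Under the prior, the affine hull of each $\Theta_k$ has dimension $d-1$ almost surely, so Theorem 2(a) applies. On $A=\{\omega>M_0(\log n)^{d/2}/\sqrt n\}$, it gives $n\kappa^2\ge cM_0^2(\log n)^d$. For large $M_0$, Lemma D.1 completes the proof. ∎
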